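# Time reversal and entropy production of diffusions at an arbitrary steady-state

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the entropy production rate of every stationary diffusion on $\mathbb R^d$ with locally Lipschitz coefficients. The noise may be degenerate, the stationary measure may be singular, and no growth or integrability condition is imposed. Earlier formulas required regularity of the stationary measure, which served to make the time-reversed process a diffusion. We prove that the reversed process is always a diffusion, by showing that every stationary measure is quasi-invariant under the stochastic flow. The drift therefore always has a time-irreversible part, whose energy equals the entropy production rate, finite or not. The forward and reversed path space measures are equivalent on the paths along which this energy is finite, and singular on all other paths. For measurable coefficients, we obtain a variational formula for the rate from uniqueness in law. Counterexamples show that Lipschitz continuity cannot be weakened to Hölder continuity in the reversal theorem, and that uniqueness cannot be dropped from the variational formula.

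**Keywords:** entropy production rate; time-reversal; singular stationary measure; Helmholtz decomposition; Lebesgue decomposition; Malliavin calculus.

## 1 Introduction

The entropy production rate $e_p$ measures how quickly an observer of a stationary process gathers evidence about the direction of time. If $\mathbf P$ and $\bar{\mathbf P}$ are the laws of the process and of its time-reversal on $[0,T]$, and $\mathrm H$ is the relative entropy, then
$$e_p=\frac1T\,\mathrm H[\mathbf P\mid\bar{\mathbf P}].$$
Physicists use it to quantify dissipation at non-equilibrium steady-state. In sampling, it quantifies the departure from detailed balance.

We study solutions of the Itô stochastic differential equation (SDE)
$$dx_t=b(x_t)\,dt+\sigma(x_t)\,dw_t \tag{1}$$
that are stationary at a probability measure $\mu$ on $\mathbb R^d$. Here $w$ is an $m$-dimensional Brownian motion, and we write $D=\sigma\sigma^\top/2$. When $\mu$ has a regular density $\rho$, the time-irreversible part of the drift is $b_{\rm irr}=b-\rho^{-1}\nabla\cdot(D\rho)$, and one expects
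$$e_p=\int b_{\rm irr}^\top D^-b_{\rm irr}\,d\mu, \tag{2}$$
where $D^-$ is the pseudo-inverse. For the elliptic case, see Jiang, Qian and Qian [14, Chapter 4].

Da Costa and Pavliotis ([5], and Chapter 2 of the thesis [4]) treated degenerate noise and locally Lipschitz coefficients, under the hypothesis
$$\mu(dx)=\rho(x)\,dx\quad\text{and}\quad\nabla\cdot(D\rho)\in L^1_{\rm loc}. \tag{3}$$
They proved (2) when $b_{\rm irr}\in\operatorname{Range}\sigma$ almost everywhere and either the integral is finite or a Girsanov condition holds. When the range condition fails and $\sigma\in C^2$, they showed that $e_p=\infty$.

Hypothesis (3) comes from the time-reversal theory of Haussmann and Pardoux [11] and of Millet, Nualart and Sanz [18]. Another approach to time-reversal assumes finite entropy with respect to a reference process [3, 9]. Recent work on $e_p$ concerns Hilbert spaces [6, 17]. The closest to this paper is that of Li, Zhao and Zhu [17]. They need no Lebesgue density, but assume that the coordinates of $\nabla\cdot(D\mu)$ have integrable densities with respect to $\mu$. They prove the lower bound in (2), including its infinite cases, and obtain equality under further conditions.

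We remove every hypothesis on the steady-state. This matters for degenerate diffusions, whose stationary measure is rarely explicit. It may have no density, and the second half of (3) can fail even for smooth coefficients.

### 1.1 Paper outline and contribution

**Section 2:** We fix notation and assumptions.

**Section 3:** For locally Lipschitz coefficients, we prove that every stationary measure is quasi-invariant (Theorem 3.1) and that the time-reversal is a diffusion (Theorem 3.2). This defines $b_{\rm irr}$ in general. For globally Lipschitz coefficients, the integrability condition in (3) holds automatically (Theorem 3.4).

**Section 4:** We compute $e_p$.

- **Section 4.1:** The main result, Theorem 4.1, gives $e_p$ and the Lebesgue decomposition of $\mathbf P$ with respect to $\bar{\mathbf P}$, for locally Lipschitz coefficients.
- **Section 4.2:** Theorem 4.3 gives $e_p$ for every well-posed SDE with locally bounded measurable coefficients.

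**Section 5:** We give examples of each regime and show that the assumptions are sharp.

**Section 6:** We discuss singular paths, generalised entropy production and the limits of the results.

The proofs are collected in Section 7.

## 2 Setup

Throughout, $(x_t)_{t\ge0}$ is a non-exploding solution of (1) with $x_t\sim\mu$ for all $t$. We use one of two assumptions.

**Assumption L.** The coefficients $b,\sigma$ are locally Lipschitz.

**Assumption W.** The coefficients are Borel and locally bounded. From every initial point, (1) has a weak solution up to explosion, which is unique in law.

Assumption L implies Assumption W. Under either one, $x$ is a stationary Markov process, and the solution started from $\mu$-almost any point does not explode.

Fix $T>0$ and set $\bar x_t=x_{T-t}$. The laws of $x$ and $\bar x$ on $C([0,T],\mathbb R^d)$ are $\mathbf P$ and $\bar{\mathbf P}$. Reversing paths exchanges them, so $\mathrm H[\mathbf P\mid\bar{\mathbf P}]=\mathrm H[\bar{\mathbf P}\mid\mathbf P]$. For stationary Markov processes, $e_p$ does not depend on $T$ (see [5, Section 2]). We use *singular* in its usual sense, whereas in [4, 5] it means not equivalent.

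**Notation.** The generator is $Lf=b\cdot\nabla f+D:\nabla^2f$, and $P_t$ is the transition semigroup. The *probability current* is the vector-valued distribution $J=b\mu-\nabla\cdot(D\mu)$, that is,
$$J(\varphi)=\int(b\cdot\varphi+D:\nabla\varphi)\,d\mu,\qquad\varphi\in C_c^\infty(\mathbb R^d,\mathbb R^d).$$
The *energy* of a vector field $v$ is the function
$$|v|_*^2=\sup_{z\in\mathbb R^d}\,(2z\cdot v-z\cdot Dz)=\begin{cases}v^\top D^-v&\text{where }v\in\operatorname{Range}\sigma,\\+\infty&\text{elsewhere.}\end{cases}$$
Wiener measure is denoted by $\mathbb W$.

## 3 Time reversal of stationary diffusions

### 3.1 Quasi-invariance of the steady-state

We first limit what the present state can reveal about the recent noise.

**Theorem 3.1 (Quasi-invariance).** *Under Assumption L, the joint law of $x_T$ and $(w_t)_{t\le T}$ is absolutely continuous with respect to $\mu\otimes\mathbb W$. Equivalently, the image of $\mu$ under the random map $x_0\mapsto x_T$ is almost surely absolutely continuous with respect to $\mu$.*

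The proof is in Section 7.2. Stationarity is essential, since for a deterministic initial condition $x_T$ is a function of the noise.

The idea is to count the directions in which the noise can move the state. This number is the rank of the Malliavin derivative. It increases with time and is at most $d$, so it stabilises. At steady-state, any displacement caused by recent noise can therefore be compensated by perturbing the noise in the distant past.

### 3.2 The time-reversed diffusion

Fix an odd map $\kappa\in C_c^\infty(\mathbb R^d,\mathbb R^d)$ that equals the identity near $0$.

**Theorem 3.2 (The time-reversal is always a diffusion).** *Under Assumption L, the limit*
$$\bar b(y)=\lim_{h\downarrow0}\frac1h\,\mathbb E[\kappa(x_0-x_h)\mid x_h=y] \tag{4}$$
*exists in $\mu$-measure. For every $T$, we have $\int_0^T|\bar b(\bar x_t)|^2dt<\infty$ almost surely, and*
$$d\bar x_t=\bar b(\bar x_t)\,dt+\sigma(\bar x_t)\,d\bar w_t$$
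*for a Brownian motion $\bar w$ in a filtration to which $\bar x$ is adapted.*

The proof is in Section 7.3. Like Pardoux [22], we enlarge the filtration of the reversed noise by $x_T$. Theorem 3.1 replaces the regularity assumptions of that method. Formula (4) is a version of Nelson's backward derivative [19].

The field $\bar b$ is square integrable along paths, but it need not be locally $\mu$-integrable (Section 5.2). The necessary conditions for reversal in [5, 18] concern locally integrable drifts, so they do not conflict with Theorem 3.2.

### 3.3 The Helmholtz decomposition

Under Assumption L we can now define, $\mu$-almost everywhere,
$$b_{\rm rev}=\tfrac12(b+\bar b),\qquad b_{\rm irr}=\tfrac12(b-\bar b).$$
To connect these fields with the current, we use a local version of the time-reversal criteria of [3, 11, 17, 18].

**Lemma 3.3.** *Suppose Assumption W holds. Let $U\subset\mathbb R^d$ be open, and let $v\in L^1_{\rm loc}(U,\mu)$ be a vector field. Then $J=v\mu$ on $U$ if and only if, for every $f\in C_c^\infty(U)$,*
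$$f(\bar x_t)-\int_0^t(Lf-2v\cdot\nabla f)(\bar x_s)\,ds$$
*is a martingale in the filtration of $\bar x$.*

**Theorem 3.4 (Helmholtz decomposition).** *Suppose Assumption L holds.*

1. *On an open set $U$, the current has the form $v\mu$ with $v\in L^1_{\rm loc}(U,\mu)$ if and only if $b_{\rm irr}\in L^1_{\rm loc}(U,\mu)$. In that case $v=b_{\rm irr}$, and on $U$*
$$b_{\rm rev}\,\mu=\nabla\cdot(D\mu),\qquad\nabla\cdot(b_{\rm irr}\,\mu)=0.$$
2. *If $b,\sigma$ are globally Lipschitz, then $b_{\rm irr}\in L^2_{\rm loc}(\mathbb R^d,\mu)$, so these identities hold on $\mathbb R^d$.*

Both results are proved in Section 7.4. By the first part of the theorem, $b_{\rm irr}$ agrees with the field of [4, 5] whenever (3) holds.

## 4 The $e_p$ of stationary diffusions

### 4.1 Locally Lipschitz case

Fix a Borel version of $b_{\rm irr}$, and define a functional on path space by
$$A_T=\int_0^T|b_{\rm irr}|_*^2(x_t)\,dt\in[0,\infty].$$

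**Theorem 4.1 (Main result).** *Let $b,\sigma$ be locally Lipschitz, and let $\mu$ be any stationary probability measure of (1). Then:*

1. *The restrictions of $\mathbf P$ and $\bar{\mathbf P}$ to $\{A_T<\infty\}$ are equivalent.*
2. *Their restrictions to $\{A_T=\infty\}$ are mutually singular.*
3. *As an identity in $[0,\infty]$,*
$$e_p=\int|b_{\rm irr}|_*^2\,d\mu.$$

**Corollary 4.2.** *Under Assumption L, $\mathbf P\sim\bar{\mathbf P}$ if and only if $A_T<\infty$ almost surely, and $\mathbf P\perp\bar{\mathbf P}$ if and only if $A_T=\infty$ almost surely. Neither property depends on $T$.*

The proofs are in Section 7.5. Theorem 4.1 contains the regular and singular cases of [4, 5]. It dispenses with (3), with the finiteness and Girsanov conditions, and with $\sigma\in C^2$. The range condition alone does not imply equivalence, as Section 5.1 shows.

### 4.2 Measurable case

Without Lipschitz continuity, $b_{\rm irr}$ may not exist (Section 5.3). The current always exists, and it determines $e_p$.

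**Theorem 4.3.** *Under Assumption W,*
$$e_p=\sup_{\varphi\in C_c^\infty(\mathbb R^d,\mathbb R^d)}\Big\{2J(\varphi)-\int\varphi\cdot D\varphi\,d\mu\Big\}. \tag{5}$$
*If $J=v\mu$ for some $v\in L^1_{\rm loc}(\mu)$, then $e_p=\int|v|_*^2\,d\mu$, and parts 1 and 2 of Theorem 4.1 hold with $v$ in place of $b_{\rm irr}$. Otherwise $e_p=\infty$. In particular, the process is time-reversible if and only if $J=0$.*

This is also proved in Section 7.5. For smooth elliptic diffusions, (5) expresses the known saturation of the short-time thermodynamic uncertainty relation [21]. The inequality $\ge$ follows from an antisymmetric two-point test, as in [17]. The new part is equality under well-posedness alone.

## 5 Examples and sharpness

### 5.1 A randomly driven rotation

Let $y$ be the stationary solution of $dy_t=-y_t\,dt+\sqrt2\,dw^1_t$. Given locally Lipschitz functions $c,s:\mathbb R\to\mathbb R$, consider in $\mathbb C$
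$$dz_t=\big(ic(y_t)-s(y_t)^2\big)z_t\,dt+i\sqrt2\,s(y_t)z_t\,dw_t^2.$$
Take $z_0$ independent of $(y,w^2)$, with any rotation-invariant law on $\mathbb C\setminus\{0\}$. The modulus of $z$ is constant, and its phase has increments $c\,dt+\sqrt2s\,dw^2$. Thus $(y,z)$ is stationary, and time-reversal replaces $c$ by $-c$. It follows that $b_{\rm irr}=(0,icz)$ and $|b_{\rm irr}|_*^2=c^2/s^2$, with $0/0=0$.

| $c(y)$ | $s(y)$ | $e_p$ | $\mathbf P(A_T=\infty)$ | $\mathbf P$ and $\bar{\mathbf P}$ |
|---|---|---|---|---|
| $1$ | $1$ | $1$ | $0$ | equivalent |
| $e^{y^2}$ | $1$ | $\infty$ | $0$ | equivalent |
| $y$ | $y^2$ | $\infty$ | $\frac2\pi\arccos e^{-T}$ | neither equivalent nor singular |
| $1$ | $0$ | $\infty$ | $1$ | singular |

In the third row, $b_{\rm irr}\in\operatorname{Range}\sigma$ at every point. By the occupation formula, $\int_0^Ty_t^{-2}dt$ diverges exactly when $y$ hits $0$, up to a null event. By reflection, this has probability $2\mathbb P(y_0y_T<0)=\frac2\pi\arccos e^{-T}$.

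In every row, $\mu$ is singular if $|z_0|$ has a singular law.

### 5.2 Smooth coefficients and a density do not imply (3)

For $q\in\mathbb C$, let $g(q)=e^{-1/\operatorname{Re}q}$ if $\operatorname{Re}q>0$, and $g(q)=0$ otherwise. With one Brownian motion $w$, consider
$$dq=(1+q^2)\,dt,\qquad dy^1=-y^1dt+dw,\qquad dy^2=-(1+|q|^2)\,y^2dt+g(q)\,dw.$$
The first equation has periodic orbits $q=\tan(s+ir)$, where $s\in\mathbb R/\pi\mathbb Z$ is time and $0<r<1$.

Along each orbit, $y=(y^1,y^2)$ has a centred Gaussian solution with periodic covariance $\Sigma(s,r)$ and $\operatorname{Tr}\Sigma\le1$. This covariance is invertible, because $y^1,y^2$ are Wiener integrals of linearly independent kernels. Take $s$ uniform, and let $r$ have a density $p$. This gives a stationary measure with a density $\rho$ on $\mathbb R^4$.

The function $g$ vanishes for $-\pi/2\le s\le0$, and $\int_{-\pi/2}^0|\tan(s+ir)|^2ds\to\infty$ as $r\to0$. Hence $\Sigma_{22}(0,r)\to0$. For $0<s<1$ we obtain
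$$\limsup_{r\to0}\Sigma_{22}(s,r)\le\int_0^se^{-2\cot u}\,du\le\tfrac12\sin^2\!s\;e^{-2\cot s}.$$
Since $\int_0^1ds/\sin s=\infty$, Fatou's lemma gives
$$M(r):=\int_0^1g\,\Sigma_{22}^{-1/2}\,ds\longrightarrow\infty\qquad(r\to0).$$
Choose $p$ with $\int Mp\,dr=\infty$.

Write $a=(1,g)^\top$. On $\{\operatorname{Im}q>0\}$, the $y$-component of $\nabla\cdot(D\rho)$ is $-\frac12a\,(a\cdot\Sigma^{-1}y)\rho$. Given $q$, the Gaussian variable $a\cdot\Sigma^{-1}y$ has standard deviation at least $g\Sigma_{22}^{-1/2}$, and $\{|y|>2\}$ has probability at most $1/4$. By Cauchy–Schwarz,
$$\mathbb E\big[|a\cdot\Sigma^{-1}y|\,1_{|y|\le2}\bigm|q\big]\ge\big(\sqrt{2/\pi}-\tfrac12\big)\,g\,\Sigma_{22}^{-1/2}.$$
So $|\nabla\cdot(D\rho)|$ has infinite integral over the bounded set $\{0<s,r<1,\ |y|\le2\}$. Hypothesis (3) fails, while Theorems 3.2 and 4.1 apply.

### 5.3 Hölder continuity does not suffice for time-reversal

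Fix $\alpha\in(0,1)$. Let $c:\mathbb R\to[0,\frac12]$ be a non-constant $\alpha$-Hölder Cantor function, locally constant outside a compact null set $K$. On $\mathbb R^2$, take
$$D=\begin{pmatrix}1&c(x^1)\\c(x^1)&1\end{pmatrix},\qquad b=\begin{pmatrix}-x^1-2c(x^1)x^2\\-x^2\end{pmatrix},\qquad\sigma=\sqrt{2D}.$$
The coefficients are locally $\alpha$-Hölder with linear growth, and $D$ is uniformly elliptic. The SDE is therefore well-posed and does not explode [24].

For the standard Gaussian measure $\mu=\rho\,dx$, one computes $J=(\partial_2(c\rho),-\partial_1(c\rho))$. This is divergence-free, so $\int Lf\,d\mu=0$ for all test functions $f$. By Echeverría's criterion [7], $\mu$ is stationary.

On the open set $U=K^c\times\mathbb R$, which has full measure, $J=v\mu$ with $v=c(x^1)(-x^2,x^1)$. Suppose $\bar x$ solved an SDE with a Borel drift. Its quadratic variation forces the diffusion tensor to be $D$. Lemma 3.3 on $U$ then forces the drift to be $b-2v$ almost everywhere, and Lemma 3.3 on $\mathbb R^2$ gives $J=v\mu$. This is impossible, because $c'$ is a non-zero singular measure.

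Thus Theorem 3.2 fails for every Hölder exponent below $1$. By Theorem 4.3, $e_p=\infty$ in this example, although $\int v^\top D^{-1}v\,d\mu<\infty$.

### 5.4 Uniqueness in law cannot be dropped

Let $y$ be as in Section 5.1, with local time $\ell$ at $0$, and let $\Theta$ be an independent uniform angle. For $k>2$ and $a\in\mathbb R$, set
$$x_t=|y_t|^k\exp\big(i(\Theta+w_t^2+a\ell_t)\big).$$
This process is stationary. It is Markov, since $x_t\ne0$ almost surely at each fixed time. As $x_t\,d\ell_t=0$, Itô's formula gives
$$dx=x\Big[\big(k(k-1)|x|^{-2/k}-k-\tfrac12\big)dt+\sqrt2\,k|x|^{-1/k}d\tilde w^1+i\,dw^2\Big],$$
where $d\tilde w^1=\operatorname{sgn}(y)\,dw^1$. The coefficients are locally Hölder of exponent $1-2/k$. Neither they nor $\mu$ depend on $a$.

Time-reversal replaces $a$ by $-a$. The phase can be recovered from the path by continuity, and its mean increment is $a\,\mathbb E\ell_T$. Hence $e_p=0$ if and only if $a=0$. Without uniqueness, no formula in terms of $(b,\sigma,\mu)$ can give $e_p$.

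## 6 Discussion

### 6.1 The mass of the singular paths

Da Costa and Pavliotis [5] suggest the mass of the singular part of $\mathbf P$ as a statistic of sampling efficiency. Theorem 4.1 identifies this mass as $\mathbf P(A_T=\infty)$. It equals $1$ for underdamped Langevin dynamics, where the range condition fails almost everywhere. Section 5.1 shows that intermediate values occur.

### 6.2 Generalised entropy production

Let $\theta$ be a $C^2$ involution of $\mathbb R^d$ that preserves $\mu$, such as a momentum flip. The generalised entropy production of [4, 5] compares $\mathbf P$ with the law $\theta_\#\bar{\mathbf P}$ of $\theta(\bar x)$. It is computed there in examples, and its linearity in time is left open. Put $\bar L=\bar b\cdot\nabla+D:\nabla^2$ and
$$D^\theta=(\nabla\theta\,D\,\nabla\theta^\top)\circ\theta,\qquad v^\theta=\tfrac12\big(b-(\bar L\theta)\circ\theta\big).$$

**Corollary 6.1.** *Suppose Assumption L holds. If $D^\theta=D$ $\mu$-almost everywhere, then for every $T$*
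$$\mathrm H[\mathbf P\mid\theta_\#\bar{\mathbf P}]=T\int|v^\theta|_*^2\,d\mu.$$
*Otherwise this relative entropy is infinite for every $T$.*

The proof closes Section 7.5.

### 6.3 Limitations

The proof of Theorem 3.1 relies on the rank being bounded, so it does not extend to the Hilbert-space setting of [6, 17]. Under Assumption W alone, when $J$ has no density with respect to $\mu$, we prove $e_p=\infty$ but do not identify the Lebesgue decomposition.

## 7 Addendum: proofs

### 7.1 Results used

Besides standard stochastic calculus, we use four published results.

**(F1)** [20, Theorem 2.2.1]. For globally Lipschitz coefficients and deterministic $x_0$, the variable $x_t$ lies in the Malliavin–Sobolev space $\mathbb D^{1,p}$ for every finite $p$. On bounded time intervals, its derivative satisfies $\sup_r\mathbb E\sup_t|\mathcal D_rx_t|^p<\infty$. For $t\ge r$, it solves a homogeneous linear SDE started from $\sigma(x_r)$, with bounded adapted coefficients that do not depend on $r$. Hence $\mathcal D_rx_t=Y_tY_r^{-1}\sigma(x_r)1_{r\le t}$ for an invertible matrix process $Y$.

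**(F2)** [15, Theorem 4.5.1]. Globally Lipschitz coefficients generate a flow of homeomorphisms $\phi_{s,t}$, measurable with respect to the increments of $w$ on $[s,t]$.

**(F3)** (Girsanov and Föllmer; [13, Chapter III], [9]). Suppose $X\sim\mu$ and the law $\mathbb Q$ of $(X,\hat w)$ satisfies $\mathbb Q\ll\mu\otimes\mathbb W$. In the completed filtration generated by $X$ and $\hat w$, one has $\hat w_t=\bar w_t+\int_0^t\beta_s\,ds$. Here $\bar w$ is a Brownian motion, $\int_0^T|\beta|^2dt<\infty$ almost surely, and $\frac12\mathbb E\int_0^T|\beta|^2dt\le\mathrm H[\mathbb Q\mid\mu\otimes\mathbb W]$.

**(F4)** [8, Theorem 2.6]. Let a weakly continuous curve of probability measures solve a Fokker–Planck equation with bounded Borel coefficients. Then it is the curve of marginals of a continuous solution to the corresponding martingale problem.

Under Assumption L, let $x^R$ solve (1) from $x_0$ with the coefficients composed with the projection onto the ball of radius $R$. These coefficients are globally Lipschitz, and $x^R=x$ up to $\tau_R=\inf\{t:|x_t|\ge R\}$.

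### 7.2 Quasi-invariance of the steady-state

Let $W$ be an isonormal Gaussian process on a separable Hilbert space $\mathfrak H_1\oplus\mathfrak H_2$. Let $(e_j)_{j\ge1}$ be an orthonormal basis of $\mathfrak H_2$, and let $\gamma$ be the law of $\xi=(W(e_j))_{j\ge1}$.

**Lemma 7.1.** *Let $F=(F^1,\dots,F^d)$ have components in $\bigcap_p\mathbb D^{1,p}$, and let $G_0\in\mathbb D^{1,2}$ be bounded. Suppose that $\operatorname{rank}\mathcal DF\le k$ almost surely on $\{G_0\ne0\}$. Let $N\subset\mathbb R^d\times\mathbb R^{\mathbb N}$ be a Borel set whose sections $N_x$ are all $\gamma$-null. Then*
$$\mathbb P\big(G_0\ne0,\ \operatorname{rank}(\mathcal DF|_{\mathfrak H_1})=k,\ (F,\xi)\in N\big)=0.$$

Deducing absolute continuity from an integration by parts formula on Wiener space is a known strategy; see [2], and [12] for Malliavin calculus applied to conditional laws. Here the formula comes from the rank condition.

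*Proof.* **Step 1: integration by parts.** Fix distinct elements $h_1,\dots,h_k$ of an orthonormal basis of $\mathfrak H_1$, and indices $i_1,\dots,i_k$. Given $j$, put $h_0=e_j$ and define
$$\Lambda_j(U)=\det\big(\mathcal D_{h_a}U,\ \mathcal D_{h_a}F^{i_1},\dots,\mathcal D_{h_a}F^{i_k}\big)_{a=0,\dots,k}=\sum_{a=0}^kC_a\,\mathcal D_{h_a}U,$$
where the $C_a$ are the cofactors of the first column. The cofactor $\Delta:=C_0$ is a $k\times k$ minor of $\mathcal DF|_{\mathfrak H_1}$ and does not depend on $j$. If $k=0$, then $\Delta=1$.

For smooth cylindrical functionals, Piola's identity gives $\sum_a\mathcal D_{h_a}C_a=0$. Gaussian integration by parts then yields
$$\mathbb E[\Lambda_j(U)]=\mathbb E\Big[U\sum_{a=0}^kC_aW(h_a)\Big]. \tag{6}$$
Only first derivatives appear in (6). By density and Hölder's inequality, it holds for our $F$ and every $U\in\mathbb D^{1,2}$.

Let $G=G_0G_1$, where $G_1$ is a cylindrical functional of class $C_b^\infty$. Let $\Psi(x,\xi)$ be a $C_b^\infty$ function of finitely many variables, and write $\partial_j=\partial/\partial\xi_j$. Apply (6) to $U=G\,\Psi(F,\xi)$.

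The map $\Lambda_j$ obeys the chain rule, and $\Lambda_j(\xi_l)=\delta_{jl}\Delta$. Moreover $G\Lambda_j(F^i)=0$ for every $i$, since $\mathcal DF$ has rank at most $k$ where $G\ne0$. Therefore
$$\mathbb E\big[G\Delta\,(\partial_j\Psi-\xi_j\Psi)(F,\xi)\big]=\mathbb E\big[V_j\,\Psi(F,\xi)\big], \tag{7}$$
where $V_j=G\sum_{a\ge1}C_aW(h_a)-\Lambda_j(G)$.

Each $V_j$ is linear in $(\mathcal D_{e_j}G,\mathcal D_{e_j}F)$, with coefficients that do not depend on $j$. Summing squares over $j$ gives
$$\|V\|_{\ell^2}\le C\,\|\mathcal DF\|^k\Big(\|\mathcal DG\|+|G|\sum_{a\ge1}|W(h_a)|\Big),$$
and the right side is integrable.

**Step 2: absolute continuity.** Define a finite signed measure by $\lambda(\Psi)=\mathbb E[G\Delta\,\Psi(F,\xi)]$. For $S\subset\mathbb N$, let $O_t^S$ be the Ornstein–Uhlenbeck semigroup in the variables $(\xi_j)_{j\in S}$. Mehler's formula gives
$$|\nabla_SO_t^S\Psi|\le(e^{2t}-1)^{-1/2}\|\Psi\|_\infty.$$
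The generator of $O^S_t$ is $\sum_{j\in S}(\partial_j-\xi_j)\partial_j$. Applying (7) to $\partial_jO_t^S\Psi$ and summing over $j\in S$, we find
$$\Big|\frac d{dt}\lambda(O_t^S\Psi)\Big|\le(e^{2t}-1)^{-1/2}\,\|\Psi\|_\infty\,\mathbb E\|(V_j)_{j\in S}\|_{\ell^2}.$$

Set $\lambda_{n,t}(\Psi)=\lambda\big(O_t^{\{j\le n\}}O_\infty^{\{j>n\}}\Psi\big)$. Our test functions determine the total variation norm. Integrating the last bound in time therefore gives
$$\|\lambda-\lambda_{n,t}\|_{\rm TV}\le\frac\pi2\,\mathbb E\|(V_j)_{j>n}\|_{\ell^2}+\sqrt{2t}\;\mathbb E\|V\|_{\ell^2}.$$
The right side tends to $0$ as $n\to\infty$ and $t\to0$.

The kernel $O_t^{\{j\le n\}}O_\infty^{\{j>n\}}$ fixes $x$ and resamples $\xi$ from a law absolutely continuous with respect to $\gamma$. Hence $\lambda_{n,t}(N)=0$, and so $\lambda(N)=0$. As $G_1$ is arbitrary, $G_0\,\Delta\,1_N(F,\xi)=0$ almost surely. There are countably many minors $\Delta$, and one of them is non-zero wherever $\mathcal DF|_{\mathfrak H_1}$ has rank $k$. ∎

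*Proof of Theorem 3.1.* Work on the canonical space of $(x_0,w)$, with its filtration $\mathcal F_t$. By stationarity, the shift $\vartheta(x_0,w)=(x_1,w_{1+\cdot}-w_1)$ preserves $\mathbb P=\mu\otimes\mathbb W$.

Define $\mathcal Dx_t=\mathcal Dx_t^R$ on $\{\tau_R>t\}$, with $x_0$ held fixed. This is consistent because $\mathcal D$ is a local operator. There is a version jointly measurable in $(x_0,w)$, since $\mathcal Dx^R_t$ depends weakly continuously on $x_0$ in $L^2$. Let $k_t=\operatorname{rank}\mathcal Dx_t$.

**Step 1: the limiting rank depends only on $x_0$.** For $s\le t$, (F1) shows that the restriction of $\mathcal Dx_t$ to $L^2([0,s],\mathbb R^m)$ is $Y_tY_s^{-1}\mathcal Dx_s$. It therefore has rank $k_s$. In particular $k_s\le k_t$, so the integers $k_n$ are eventually equal to a limit $k\le d$.

We have $x_{n+1}=x_n\circ\vartheta$, and $x_1$ does not depend on the increments of $w$ after time $1$. So the restriction of $\mathcal Dx_{n+1}$ to $L^2([1,n+1],\mathbb R^m)$ has rank $k_n\circ\vartheta$. This gives $k\ge k\circ\vartheta$. Both sides have the same law, so they are equal almost surely.

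Write $\mathbb E[k\mid x_0]=r(x_0)$. By the Markov property and martingale convergence,
$$r(x_n)=\mathbb E[k\circ\vartheta^n\mid\mathcal F_n]=\mathbb E[k\mid\mathcal F_n]\longrightarrow k\quad\text{in }L^2.$$
Stationarity now gives $\mathbb E\,r(x_0)^2=\mathbb Ek^2$, which forces $k=r(x_0)$.

**Step 2: applying the lemma.** Let $N$ be a $\mu\otimes\mathbb W$-null Borel set. Since $x_T\sim\mu$, we may discard a $\mu$-null set of points $x$ and assume that every section $N_x$ is null.

Condition on $x_0$, so that $k$ is deterministic. Take $\mathfrak H_1=L^2([0,n],\mathbb R^m)$, $\mathfrak H_2=L^2([n,n+T],\mathbb R^m)$ and
$$F=x_{n+T}^R,\qquad G_0=\Big(R-\sup_{t\le n+T}|x_t^R|\Big)^+.$$
By (F1), the maxima of $|x_t^R|$ over finite sets of times are bounded in $\mathbb D^{1,2}$. Hence $G_0\in\mathbb D^{1,2}$.

On $\{G_0\ne0\}=\{\tau_R>n+T\}$, the derivative $\mathcal DF$ has rank at most $k$, and its restriction to $\mathfrak H_1$ has rank $k_n$. The path $(w_{n+t}-w_n)_{t\le T}$ is a measurable function of $\xi$. Apply Lemma 7.1, let $R\to\infty$, and integrate over $x_0$:
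$$\mathbb P\big(k_n=k,\ (x_{n+T},w_{n+\cdot}-w_n)\in N\big)=0.$$
By stationarity, $\mathbb P((x_T,w)\in N)\le\mathbb P(k_n\ne k)$, and this tends to $0$. ∎

### 7.3 The time-reversed diffusion

*Proof of Theorem 3.2.* **Step 1: the reversed noise.** Let $\hat w_t=w_{T-t}-w_T$, and let $\mathcal G_t$ be the completed filtration generated by $x_T$ and $(\hat w_s)_{s\le t}$. The map $w\mapsto\hat w$ preserves $\mathbb W$. By Theorem 3.1 and (F3), $d\hat w=d\bar w+\beta\,dt$, where $\bar w$ is a $\mathcal G$-Brownian motion and $\int_0^T|\beta|^2dt<\infty$.

Let $\phi^R$ be the flow (F2) of the truncated equation. Almost surely, $\bar x_t=(\phi^R_{T-t,T})^{-1}(x_T)$ for all large integers $R$. Thus $\bar x$ is $\mathcal G$-adapted.

**Step 2: $\bar x$ is an Itô process.** Define the continuous adapted process
$$C_t=\bar x_t-\bar x_0+\int_0^tb(\bar x_s)\,ds-\int_0^t\sigma(\bar x_s)\,d\hat w_s.$$
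Take partitions $(t_i)$ of $[s,t]$ with vanishing mesh, and write $\delta_i$ for the increment over $[t_i,t_{i+1}]$.

The sums $\sum\sigma(\bar x_{t_{i+1}})\,\delta_i\hat w$ are the negatives of forward Itô sums for (1). They converge in probability to $\bar x_t-\bar x_s+\int_s^tb(\bar x_u)\,du$. The sums $\sum\sigma(\bar x_{t_i})\,\delta_i\hat w$ converge to $\int_s^t\sigma(\bar x)\,d\hat w$. Subtracting,
$$C_t-C_s=\lim\sum_i\delta_i\sigma(\bar x)\,\delta_i\hat w.$$

Let $K$ be a Lipschitz constant of $\sigma$ on a ball containing the path. Cauchy–Schwarz and the quadratic variations of $x$ and $w$ give
$$|C_t-C_s|\le K\Big(m(t-s)\int_s^t|\sigma(\bar x_u)|^2du\Big)^{1/2}.$$
Hence $dC=c\,dt$ with $|c_t|\le K\sqrt m\,|\sigma(\bar x_t)|$, and
$$d\bar x_t=\alpha_t\,dt+\sigma(\bar x_t)\,d\bar w_t,\qquad\alpha_t=-b(\bar x_t)+\sigma(\bar x_t)\beta_t+c_t. \tag{8}$$
In particular, $\int_0^T|\alpha|^2dt<\infty$ almost surely.

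**Step 3: the drift is a function of the state.** Let $\bar b_h$ be the expression inside the limit (4). Up to null sets, $\mathcal G_t$ is generated by $x_{T-t}$ and the increments of $w$ on $[T-t,T]$. These increments are independent of $(x_s)_{s\le T-t}$, so
$$\bar b_h(\bar x_t)=h^{-1}\,\mathbb E[\kappa(\bar x_{t+h}-\bar x_t)\mid\mathcal G_t].$$

Fix $T'<T$. Let $\tau$ be the first time at which $|\bar x_t|+\int_0^t|\alpha|\,ds\ge n$, with $\tau=\infty$ if there is none. Let $B_h(t)$ be the right side above, with $\bar x$ stopped at $\tau$. Since $\nabla\kappa(0)=\mathrm{Id}$ and $\nabla^2\kappa(0)=0$, Itô's formula and Lebesgue differentiation give
$$B_h(t)\to\alpha_t1_{t<\tau}\quad\text{in }L^1([0,T']\times\Omega).$$
For $h<T-T'$, the error caused by stopping satisfies
$$\mathbb E\int_0^{T'}|\bar b_h(\bar x_t)-B_h(t)|\,1_{t<\tau}\,dt\le\frac{2\|\kappa\|_\infty}h\int_0^{T'}\mathbb P(t<\tau<t+h)\,dt\le2\|\kappa\|_\infty\,\mathbb P(\tau\le T).$$

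As $n\to\infty$, $\mathbb P(\tau\le T)\to0$. It follows that $\bar b_h(\bar x_t)\to\alpha_t$ in $dt\otimes\mathbb P$-measure. Since $\bar x_t\sim\mu$, the family $\bar b_h$ is Cauchy in $\mu$-measure. Its limit $\bar b$ does not depend on $T$, and $\alpha_t=\bar b(\bar x_t)$ almost everywhere. ∎

### 7.4 The Helmholtz decomposition

Under Assumption W, $P_t$ is a strongly continuous contraction semigroup on $L^1(\mu)$. By Itô's formula, its generator $\mathcal L$ extends $L|_{C_c^\infty}$. The next lemma is an $L^1$-uniqueness statement, of the kind studied for elliptic operators by Stannat [23].

**Lemma 7.2.** *Under Assumption W, let $g\in\operatorname{Dom}\mathcal L$ be bounded. There are uniformly bounded $g_n\in C_c^\infty$ with $g_n\to g$ and $Lg_n\to\mathcal Lg$ in $L^1(\mu)$.*

*Proof.* **Step 1: $C_c^\infty$ is a core.** It suffices to show that any $h\in L^\infty(\mu)$ annihilating $(1-L)C_c^\infty$ vanishes. After multiplying by a constant, assume $|h|\le1/e$ and $\int h\,d\mu\le0$. Then
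$$\nu_t=(1+e^th)\mu,\qquad0\le t\le1,$$
are sub-probability measures of non-increasing mass. They satisfy $\frac d{dt}\nu_t(f)=\nu_t(Lf)$ for $f\in C_c^\infty$.

To apply (F4), we compactify the state space. Choose $0\le\chi_n\in C_c^\infty$ equal to $1$ on the ball of radius $n$, and put $\iota_n(x)=\chi_n(x)(1,x)\in\mathbb R^{1+d}$. Let $\iota=\sum c_n\iota_n$, with $c_n>0$ so small that
$$c_n\big(\|\iota_n\|_{C^n}+\|L\iota_n\|_\infty+\|\nabla\iota_n\,\sigma\|_\infty\big)\le2^{-n}.$$
The map $\iota$ is smooth, vanishes at infinity, and has the smooth left inverse $(u,y)\mapsto y/u$ on $\{u>0\}$. The set $\iota(\mathbb R^d)\cup\{0\}$ is compact.

For smooth $\Phi$, the function $\Phi\circ\iota-\Phi(0)$ is a uniform limit of test functions whose images under $L$ also converge uniformly. To see this, replace $\iota$ by its partial sums. Consequently the probability measures
$$\iota_\#\nu_t+\big(1-\nu_t(\mathbb R^d)\big)\delta_0$$
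solve a Fokker–Planck equation with bounded Borel coefficients. The coefficients are $L\iota(x)$ and $\nabla\iota\,D\,\nabla\iota^\top(x)$ at the point $\iota(x)$, and zero outside $\iota(\mathbb R^d)$.

By (F4), these measures are the marginals of a continuous martingale solution, which stays in $\iota(\mathbb R^d)\cup\{0\}$. When it starts away from $0$, its image under $\iota^{-1}$ solves (1) up to explosion, with initial measure $\nu_0\ll\mu$. By Assumption W, it does not explode and its law at time $1$ is $\nu_0P_1$.

Thus $\nu_1\ge\nu_0P_1$, and comparing masses gives equality. This says $e\,h\mu=(h\mu)P_1$. Since $P_1$ contracts total variation, $h=0$.

**Step 2: truncation.** Take $f_n\in C_c^\infty$ with $f_n\to g$ and $Lf_n\to\mathcal Lg$ in $L^1(\mu)$, and let $M=\|g\|_\infty$. Choose $\Phi\in C_c^\infty(\mathbb R)$ equal to the identity on $[-M-1,M+1]$. Choose a smooth $\Psi$ that vanishes on $[-M,M]$, with $\Psi'$ bounded and $\Psi''\ge|\Phi''|$. From $\int L\Psi(f_n)\,d\mu=0$ we get
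$$\int|\Phi''(f_n)|\,\nabla f_n\cdot D\nabla f_n\,d\mu\le-\int\Psi'(f_n)\,Lf_n\,d\mu\longrightarrow0.$$
Hence $L\Phi(f_n)=\Phi'(f_n)Lf_n+\Phi''(f_n)\nabla f_n\cdot D\nabla f_n$ converges to $\mathcal Lg$. Take $g_n=\Phi(f_n)$. ∎

*Proof of Lemma 3.3.* Write $L'=L-2v\cdot\nabla$. Let $f\in C_c^\infty(U)$ and $g\in C_c^\infty(\mathbb R^d)$. Expanding $\int L(fg)\,d\mu=0$ gives
$$\int fLg\,d\mu=\int gLf\,d\mu-2J(g\nabla f).$$
The fields $g\nabla f$ span $C_c^\infty(U,\mathbb R^d)$. So $J=v\mu$ on $U$ if and only if, for all such $f$ and $g$,
$$\int fLg\,d\mu=\int gL'f\,d\mu. \tag{9}$$

The process $\bar x$ is stationary and Markov. The martingale property is therefore equivalent to
$$\int f\,(P_tu-u)\,d\mu=\int L'f\,\Big(\int_0^tP_su\,ds\Big)d\mu \tag{10}$$
for all bounded Borel $u$ and all $t\le T$.

Differentiating (10) at $t=0$ with $u=g$ gives (9). Conversely, Lemma 7.2 extends (9) to all bounded $g\in\operatorname{Dom}\mathcal L$. Taking $g=\int_0^tP_su\,ds$ gives (10). ∎

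*Proof of Theorem 3.4, part 1.* By Theorem 3.2, the martingale property of Lemma 3.3 holds with $v=b_{\rm irr}$. If $b_{\rm irr}\in L^1_{\rm loc}(U,\mu)$, the lemma gives $J=b_{\rm irr}\mu$ on $U$.

Conversely, suppose $J=v\mu$ on $U$. For $f\in C_c^\infty(U)$, the process $\int_0^t((v-b_{\rm irr})\cdot\nabla f)(\bar x_s)\,ds$ is then a continuous martingale of finite variation. It vanishes, so $v=b_{\rm irr}$ almost everywhere on $U$. The two identities follow from the definition of $J$ and from $J(\nabla f)=\int Lf\,d\mu=0$. ∎

*Proof of Theorem 3.4, part 2.* Let $\nu=(\phi_{0,T})_\#\mu$ be the conditional law of $x_T$ given $w$. By Theorem 3.1, we may define $X=\log\frac{d\nu}{d\mu}(x_T)$. The entropy in (F3) equals $\mathbb EX$. In view of (8), where $K$ is now deterministic, it suffices to prove $\mathbb EX<\infty$. Bounding this entropy by the contraction of the flow is an idea due to Furstenberg [10] and Ledrappier [16]; see Baxendale [1] for smooth flows.

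**Step 1: smoothing.** Let $K_\varepsilon(z)=(1+|z|^2/\varepsilon^2)^{-d}$, and write $\lambda_\varepsilon=K_\varepsilon*\lambda$ for a measure $\lambda$. Partition $\mathbb R^d$ into cubes $Q$ of side $\varepsilon$. For a probability measure $\lambda$, we have $\lambda_\varepsilon\ge(1+d)^{-d}\lambda(Q)$ on $Q$. Hence, for every $y$,
$$\int\frac{K_\varepsilon(x-y)}{\lambda_\varepsilon(x)}\,\lambda(dx)\le(1+d)^d\sum_Q\sup_{x\in Q}K_\varepsilon(x-y)\le C_d. \tag{11}$$

By (11), the operators $f\mapsto(f\mu)_\varepsilon/\mu_\varepsilon$ are uniformly bounded on $L^1(\mu)$. For $f\in C_c$, they converge boundedly to $f$ almost everywhere. Indeed, $K_\varepsilon=O(\varepsilon^{2d})$ away from $0$, while $\liminf\varepsilon^{-d}\mu_\varepsilon>0$ $\mu$-almost everywhere by differentiation of measures. The operators therefore converge strongly to the identity, and
$$X_\varepsilon:=\log\frac{\nu_\varepsilon(x_T)}{\mu_\varepsilon(x_T)}\longrightarrow X\quad\text{in probability.}$$
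Also, (11) with $\lambda=\nu$ gives $\mathbb Ee^{-X_\varepsilon}\le C_d$. The negative parts of $X_\varepsilon$ are thus uniformly integrable, and $\mathbb EX\le\liminf\mathbb EX_\varepsilon$.

**Step 2: a uniform bound.** We have $|z||\nabla K_\varepsilon|+|z|^2|\nabla^2K_\varepsilon|\le C K_\varepsilon$, uniformly in $\varepsilon$. Itô's formula, the Lipschitz bounds and Gronwall's lemma yield
$$\mathbb E\,K_\varepsilon\big(\phi_{0,T}(x)-\phi_{0,T}(y)\big)\le e^{C'T}K_\varepsilon(x-y).$$
So $Z_\varepsilon=\log\big(\nu_\varepsilon(x_T)/\mu_\varepsilon(x_0)\big)$ satisfies $\mathbb Ee^{Z_\varepsilon}\le e^{C'T}$.

The difference $X_\varepsilon-Z_\varepsilon=\log\mu_\varepsilon(x_0)-\log\mu_\varepsilon(x_T)$ has an integrable negative part. Truncating $\log\mu_\varepsilon$ from below makes its mean zero, by stationarity, and does not increase its negative part. Fatou's lemma gives $\mathbb E[X_\varepsilon-Z_\varepsilon]\le0$. By Jensen's inequality, $\mathbb EX_\varepsilon\le\mathbb EZ_\varepsilon\le C'T$. ∎

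### 7.5 The $e_p$ of stationary diffusions

The following comparison is of a classical type [13, Chapter IV]. We include a proof because uniqueness is assumed for only one of the two equations.

**Lemma 7.3.** *Suppose Assumption W holds, and let $v$ be a Borel vector field. Let $\mathbf Q$ be the law of a weak solution on $[0,T]$ of*
$$dy_t=(b-2v)(y_t)\,dt+\sigma(y_t)\,dw'_t,\qquad y_0\sim\mu,$$
*with $\int_0^T|v(y_t)|\,dt<\infty$ almost surely. Let $A_t$ be the integral of $|v|_*^2$ along the path up to time $t$. Then*
$$\mathbf Q|_{\{A_T<\infty\}}\ll\mathbf P,\qquad(\mathbf P\wedge\mathbf Q)(A_T=\infty)=0,\qquad\mathrm H[\mathbf Q\mid\mathbf P]=\mathbb E_{\mathbf Q}A_T.$$

*Proof.* **Step 1: absolute continuity and the upper bound.** Let $\mathbb Q$ be the probability measure carrying $y$. Put $u=2\sigma^-v$. Wherever $|v|_*<\infty$, we have $\sigma u=2v$ and $\frac12|u|^2=|v|_*^2$.

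Let $\tau_n=T\wedge\inf\{t:A_t>n\}$. By left-continuity, $A_{\tau_n}\le n$. Novikov's criterion shows that
$$d\mathbb Q_n=\exp\Big(\int_0^{\tau_n}u(y_t)\cdot dw_t'-A_{\tau_n}\Big)\,d\mathbb Q$$
defines an equivalent probability measure, with $\mathrm H[\mathbb Q\mid\mathbb Q_n]=\mathbb E_{\mathbb Q}A_{\tau_n}$.

Under $\mathbb Q_n$, the process $y$ solves (1) up to $\tau_n$. On an extension of the probability space, continue it after $\tau_n$ by a solution of (1) started from $y_{\tau_n}$. By Assumption W, the resulting process $y^n$ has law $\mathbf P$ under $\mathbb Q_n$. It equals $y$ on $\{A_T(y)\le n\}$, which proves the first claim.

If $\mathbb E_{\mathbf Q}A_T<\infty$, the $\mathbb Q$-laws of $y^n$ converge to $\mathbf Q$ in total variation. Their entropies relative to $\mathbf P$ are at most $\mathrm H[\mathbb Q\mid\mathbb Q_n]$. Lower semicontinuity gives $\mathrm H[\mathbf Q\mid\mathbf P]\le\mathbb E_{\mathbf Q}A_T$.

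**Step 2: singularity and the lower bound.** Define the bounded, compactly supported fields
$$z_n=(D+n^{-1}\mathrm{Id})^{-1}v\;1_{\{|x|\le n,\ |v|\le n\}}.$$
Diagonalising $D$ shows that $2z_n\cdot v-z_n\cdot Dz_n$ is non-negative and converges pointwise to $|v|_*^2$. On path space, set
$$M_n=\int_0^Tz_n\cdot(dx_t-b\,dt),\qquad S_n=\int_0^Tz_n\cdot Dz_n\,dt,\qquad R_n=\int_0^T2z_n\cdot v\,dt.$$
The coordinate process is a semimartingale under $(\mathbf P+\mathbf Q)/2$, so $M_n$ has a version common to both measures. We have $R_n-S_n\ge0$, and $\liminf(R_n-S_n)\ge A_T$ by Fatou's lemma.

Under $\mathbf P$, $M_n$ is the terminal value of a martingale with bounded bracket $2S_n$. The same holds for $M_n+R_n$ under $\mathbf Q$. Therefore
$$\mathbb E_{\mathbf P}\,e^{-M_n/2-S_n/4}=1=\mathbb E_{\mathbf Q}\,e^{(M_n+R_n)/2-S_n/4}.$$
By Cauchy–Schwarz, $\int e^{(R_n-S_n)/4}\,d(\mathbf P\wedge\mathbf Q)\le1$. Fatou's lemma gives the second claim.

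Finally, $\mathbb E_{\mathbf P}e^{-M_n-S_n}=1$. The variational inequality for entropy gives
$$\mathrm H[\mathbf Q\mid\mathbf P]\ge\mathbb E_{\mathbf Q}[-M_n-S_n]=\mathbb E_{\mathbf Q}[R_n-S_n].$$
Letting $n\to\infty$ proves the lower bound. ∎

*Proof of Theorem 4.1.* By Theorem 3.2, Lemma 7.3 applies with $\mathbf Q=\bar{\mathbf P}$ and $v=b_{\rm irr}$. It gives part 2 directly, and part 3 because $\bar x_t\sim\mu$. It also gives $\bar{\mathbf P}\ll\mathbf P$ on $\{A_T<\infty\}$. Reversing paths preserves $A_T$ and exchanges the two measures, so $\mathbf P\ll\bar{\mathbf P}$ on this set too. ∎

*Proof of Corollary 4.2.* The two criteria follow from Theorem 4.1. By stationarity, almost sure finiteness of $A_T$ does not depend on $T$.

Now suppose $\mathbb P(A_T<\infty)>0$, and let $\lambda_t=\mathbb P(x_t\in\cdot\,,\,A_T<\infty)$. Part 1 of the theorem gives $\lambda_0\sim\lambda_T$. By the Markov property,
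$$\mathbb P(A_{2T}<\infty)=\int\frac{d\lambda_0}{d\mu}\,d\lambda_T>0.$$
Since $A_T$ increases with $T$, singularity does not depend on $T$ either. ∎

*Proof of Theorem 4.3.* Let $I$ be the supremum in (5).

**Step 1: currents with a density.** Suppose $J=v\mu$ with $v\in L^1_{\rm loc}(\mu)$. By Lemma 3.3, $\bar x$ is a weak solution of the SDE with coefficients $b-2v$ and $\sigma$. The proof of Theorem 4.1 applies with $v$ in place of $b_{\rm irr}$. In particular, $e_p=\int|v|_*^2\,d\mu$.

**Step 2: $e_p\le I$.** Suppose $I<\infty$. Rescaling $\varphi$ gives $J(\varphi)^2\le I\,\|D^{1/2}\varphi\|^2_{L^2(\mu)}$. By the Riesz representation theorem, $J=v\mu$, where $v=D^{1/2}\zeta$ and $\|\zeta\|^2_{L^2(\mu)}\le I$. This $v$ is locally integrable and satisfies $|v|_*\le|\zeta|$. Step 1 gives $e_p\le I$. The same argument shows that $I=\infty$ whenever $J$ has no density with respect to $\mu$.

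**Step 3: $e_p\ge I$.** Let $F\in C_c^\infty(\mathbb R^{2d})$ vanish on the diagonal, and let $L_y$ act on its second variable. The function $L_yF$ is bounded, and uniformly Lipschitz in its first variable. Itô's formula and stationarity give
$$\lim_{h\downarrow0}h^{-1}\,\mathbb E\,F(x_0,x_h)=\int(L_yF)(x,x)\,\mu(dx).$$

Take the antisymmetric function $S(x,y)=\frac12(\varphi(x)+\varphi(y))\cdot\kappa(y-x)$. For $F=S$ the limit is $J(\varphi)$. For $F=e^{-S}-1$ it is $-J(\varphi)+\int\varphi\cdot D\varphi\,d\mu$. The variational inequality for entropy on $[0,h]$ now gives
$$h\,e_p\ge\mathbb E\,S(x_0,x_h)-\log\mathbb E\,e^{-S(x_0,x_h)}=h\Big(2J(\varphi)-\int\varphi\cdot D\varphi\,d\mu\Big)+o(h).$$
This proves (5). Finally, $I=0$ exactly when $J=0$. ∎

*Proof of Corollary 6.1.* By Theorem 3.2 and Itô's formula, $\theta(\bar x)$ is a diffusion with drift $b-2v^\theta$ and diffusion tensor $D^\theta$, stationary at $\mu$. Reversing a path and applying $\theta$ exchanges $\mathbf P$ and $\theta_\#\bar{\mathbf P}$, so their relative entropy is symmetric.

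If $D^\theta=D$ almost everywhere, apply Lemma 7.3. Otherwise, with positive probability, the quadratic variation of $\theta(\bar x)$ differs from the integral of $2D$ along its path. Then $\theta_\#\bar{\mathbf P}\not\ll\mathbf P$, and the entropy is infinite. ∎
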